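\documentclass[12pt,a4paper]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\si{\sigma}
\def\pa{\partial}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\sE{\mathsf{E}}
\def\sN{\mathsf{N}}
\def\sT{\mathsf{T}}
\def\cyc{\mathsf{c}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Td{Td}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Ch{Ch}
\DeclareMathOperator\End{End}
\DeclareMathOperator\diag{diag}

\title{On Elliptic Operators with Shifts\\[2pt] for Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of the Problem \\ and Main Theorems}

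Equations in which the unknown function is both differentiated and
evaluated at shifted points occur in nonlocal boundary value problems
and in noncommutative geometry~\cite{Con}. Let a group $\Ga$ act on a
smooth closed manifold $M$ of dimension $n\ge1$. We study the operators
\begin{equation}\label{op}
  D=\sum_{h\in\Ga}D_hT_h,\qquad T_h=(h^{-1})^*,
\end{equation}
with pseudodifferential coefficients $D_h$. The problem is to express
the index of $D$ in terms of its principal symbol; see the
survey~\cite{SS3}.

Nazaikinskii, Savin, and Sternin~\cite{NSS1} solved this problem for
groups of isometries that have polynomial growth and satisfy a
Diophantine condition. The cohomological formula in their
book~\cite{NSS2} does not need the Diophantine condition, and for
torsion-free groups it reduces to a single term~\cite{SS1}. Polynomial
growth is still assumed there, which forces a group of isometries to be
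virtually abelian. For nonisometric actions, there is an index formula
for $\Ga=\mathbb Z$~\cite{SS2}. For general groups, the index is a sum
of contributions of conjugacy classes. The contribution of the identity
was computed by Perrot and Rodsphon~\cite{PR,Per2}. Other contributions
have been expressed through \emph{complete} symbols: by residues if the
fixed points are nondegenerate~\cite{Per1}, and by algebraic indices for
elements of finite order~\cite{SSch}. The latter paper also shows that
elements of infinite order do not contribute if $\Ga$ is virtually
abelian.

Here we compute the contribution of every element of finite order in
terms of the \emph{principal} symbol, for an \emph{arbitrary} group of
diffeomorphisms. Together with the recent solution of the $\ell^1$-Bass
conjecture~\cite{OA}, this gives an index formula with no assumptions on
the group or the action (Theorem~\ref{thD}). As in \cite{PR,SSch}, the
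symbol and its inverse are finite sums in this theorem; we do not treat
infinite series for nonisometric actions. For isometries we allow all
absolutely convergent series. We prove the formula of \cite{NSS1}
without the growth, Diophantine, and orientability conditions and show
that elements of infinite order can be omitted from it
(Theorem~\ref{thI}). This does not use~\cite{OA}. Finally, we show that
the formula does not extend to all symbols invertible in the
$C^*$-algebraic sense (Theorem~\ref{thC}).

\subsection{Definition of the operator algebras}

\subsubsection{The group $\Ga$ and crossed products}

If $\Ga$ acts on a Fr\'echet algebra $A$, then $A_\Ga$ denotes the
algebra of sums $\sum a_hh$, $a_h\in A$, with the relations
$ha=h(a)h$. We consider two cases.
\begin{itemize}
\item[(D)] $\Ga$ is any group acting on $M$ by diffeomorphisms, and the
sums are finite.
\item[(I)] $\Ga$ is any subgroup of a compact Lie group $G$ of
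isometries of $M$, and $\sum\|a_h\|<\infty$ for every continuous
seminorm on $A$.
\end{itemize}

\subsubsection{Symbols and ellipticity}

Let $\Psi^k$ be the space of classical pseudodifferential operators of
order $\le k$ acting on half-densities, so that the shifts $T_h$ are
unitary. The group acts on $\Psi^k$ by conjugation and on the cosphere
bundle $X=S^*M$ by codifferentials. After the usual order reduction, we
can assume that \eqref{op} is given by a square matrix $D=\sum D_hh$
over $\Psi^0_\Ga$. We call $D$ \emph{elliptic} if its symbol
$\si(D)=\sum\si(D_h)h$ is invertible over $C^\infty(X)_\Ga$.

\begin{remark}
The elliptic operators of \cite{NSS1} are covered by case (I), because
their coefficients and those of the inverse symbol decay rapidly on a
group of polynomial growth. In case (I) it is enough that $\si(D)$ be
invertible over the Banach algebra $C(X)_\Ga=\ell^1(\Ga,C(X))$. Indeed,
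by density it suffices to invert $1-x$ with $\|x\|_0<1$, where
$\|x\|_k=\sum\|x_h\|_{C^k}$. Isometries commute with covariant
derivatives, so $\|x^j\|_k=O(j^k\|x\|_0^{j-k})$, and the Neumann series
converges.
\end{remark}

\subsubsection{Localized indices}

Let $D$ be elliptic. Quantizing $\si(D)^{-1}$ and taking a finite
Neumann series, we obtain an inverse $R$ of $D$ modulo
$\Psi_\Ga^{-n-1}$. For a conjugacy class $C\subset\Ga$, set
\[
  \Tr_C\Bigl(\sum K_hh\Bigr)=\sum_{h\in C}\Tr K_hT_h
  \quad(K_h\in\Psi^{-n-1}),\qquad \ind_CD=\Tr_C[D,R].
\]
The functional $\Tr_C$ vanishes on $[\Psi^{-i}_\Ga,\Psi^{-j}_\Ga]$ for
$i,j\ge0$, $i+j>n$. Hence $\ind_CD$ is independent of $R$. The operator
$D$ is Fredholm, and
\begin{equation}\label{sum}
  \ind D=\Tr[D,R]=\sum_C\ind_CD,\qquad \sum_C|\ind_CD|<\infty .
\end{equation}

\subsection{Main Theorems}

\subsubsection{Notation}

Let $g\in\Ga$, and in case (D) let $g$ have finite order. By $H$ we
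denote the compact group topologically generated by $g$. The fixed point
set $M^g$ is a disjoint union of submanifolds, and $X^g=S^*M^g$. Over a
$k$-dimensional component of $M^g$, we orient $X^g$ by the form
$-\alpha\wedge(d\alpha)^{k-1}$, where $\alpha=\xi\,dx$. With this
orientation the Atiyah--Singer formula contains no sign. A $g$-invariant
connection in $TM$ induces connections in $TM^g$ and in the normal
bundle $NM^g$ and thus defines the form
\begin{equation}\label{todd}
 \Td_g=\frac{\Td(TM^g\otimes\CC)}{\ch\lambda_{-1}(NM^g\otimes\CC)(g)}
      =\frac{\Td(TM^g\otimes\CC)}{\det(1-dg\,e^{-R^N/2\pi i})},
\end{equation}
where $R^N$ is the curvature of $NM^g$. We lift this form to $X^g$.

In case (I) we use the Levi-Civita connection. If $a$ is an invertible
symbol, then $\ch a(h)$ is the coefficient of $h$ in
\begin{equation}\label{chodd}
 \ch a=\sum_{k\ge0}\frac{k!}{(2\pi i)^{k+1}(2k+1)!}
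        \tr(a^{-1}da)^{2k+1}\in\La(X)_\Ga,
\end{equation}
where $\La(X)$ is the algebra of differential forms.

In case (D) there may be no invariant connection, and we interpolate
between the translates of one connection, following Bott and
Dupont~\cite{Dup}. Let $Z\subset\Ga$ be the centralizer of $g$. It acts
on the simplicial complex $\Delta_g$ whose simplices are all finite
subsets of $H\backslash\Ga$. Fix a connection in $TM$. For a coset
$y\in H\backslash\Ga$, let $\nabla^y$ be the mean of its translates by
the elements of $y$. Over $[y_0,\dots,y_p]\times M^g$ we take the
connection $\sum t_j\nabla^{y_j}$, where the $t_j$ are the barycentric
coordinates. Then \eqref{todd} defines a closed $Z$-invariant form
$\Td_g$ on $\Delta_g\times X^g$, that is, a family of forms compatible
with restriction to faces. Its degree is at most $2n$, because the
curvature contains no terms $dt_i\wedge dt_j$.

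Let $\sE$ be the Grassmann algebra with generators $e_h$, $h\in\Ga$, and
with the action $z(e_h)=e_{zh}$. Set
\[
  \mathcal B=(\sE\otimes\La(X))_\Ga,\qquad e=e_1,\qquad
  \nabla=d+[e,\,\cdot\,].
\]
Tensor products and commutators are graded, and $[\om]_p$ denotes the
part of $\om\in\mathcal B$ of degree $p$ in $\sE$. Let $\sE_g$ be the
Grassmann algebra with generators $e_y$, $y\in H\backslash\Ga$. For
$\om\in\sE\otimes\La(X)$, we obtain $\om|_g\in\sE_g\otimes\La(X^g)$ by
restricting to $X^g$ and replacing $e_h$ by $e_{Hh}$. Note that
$g(\om)|_g=\om|_g$. Let $\cE_g$ be the space of $Z$-coinvariants of
$(\sE_g/\CC)\otimes\La(X^g)$. Define $\tau_g\colon\mathcal B\to\cE_g$ by
\[
 \tau_g(\om h)=z(\om)|_g\quad\text{if } zhz^{-1}=g,
\]
and by $\tau_g(\om h)=0$ if $h$ is not conjugate to $g$. The Chern
character of an invertible symbol $a$ is the formal sum
\begin{equation}\label{Ch}
 \Ch_ga=\sum_{k,p\ge0}\frac{p!\,k!}{(2\pi i)^{k-p+1}(2k+1)!}\,
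 \tau_g\tr\Bigl(\frac{e+a^{-1}ea}{2}
   \bigl[(a^{-1}\nabla a)^{2k+1}\bigr]_p\Bigr).
\end{equation}
We pair $\cE_g$ with invariant even forms $\sT$ on $\Delta_g\times X^g$
by
\begin{equation}\label{pair}
 \langle e_{y_p}\dotsm e_{y_0}\otimes\om,\sT\rangle
   =\int_{[y_0,\dots,y_p]\times X^g}\om\wedge\sT .
\end{equation}
Only finitely many terms of \eqref{Ch} pair nontrivially with $\Td_g$.

Finally, $\Ga$ has the \emph{$\ell^1$-Bass property} if
$\sum_{h\in C}\tr q(h)=0$ for each idempotent matrix $q$ over
$\ell^1(\Ga)$ and each conjugacy class $C$ of elements of infinite
order. This was proved in \cite{BCM} for amenable groups and for
countable groups satisfying the Bost conjecture. By the main theorem of
the preprint \cite{OA}, every group has this property.

\subsubsection{The index formulas}

\begin{theorem}\label{thD}
Let $D$ be elliptic in case \textup{(D)}.

\textup{(a)} If $C$ is the conjugacy class of an element $g$ of finite
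order, then
\[
  \ind_CD=\langle\Ch_g\si(D),\Td_g\rangle .
\]

\textup{(b)} If $\Ga$ has the $\ell^1$-Bass property \textup(by
\textup{\cite{OA}}, this is no restriction\textup), then
\begin{equation}\label{mainD}
  \ind D=\sum_g\langle\Ch_g\si(D),\Td_g\rangle ,
\end{equation}
where $g$ runs over representatives of the conjugacy classes of elements
of finite order. Only finitely many terms are nonzero.
\end{theorem}

For $g=1$, part (a) is a form of the theorem of Perrot and Rodsphon.

\begin{theorem}\label{thI}
Let $D$ be elliptic in case \textup{(I)}. Then
\begin{equation}\label{mainI}
 \ind D=\sum_C\Bigl[\,\sum_{h\in C}\,
        \int_{S^*M^h}\Td_h\,\ch\si(D)(h)\Bigr].
\end{equation}
Each inner series converges absolutely to $\ind_CD$, and the outer
series converges absolutely. The total contribution of the classes of
elements of infinite order is zero. If $\Ga$ is finitely generated, then
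\begin{equation}\label{mainT}
 \ind D=\sum_{h\text{ of finite order}}\;
        \int_{S^*M^h}\Td_h\,\ch\si(D)(h),
\end{equation}
and this series converges absolutely without any grouping of terms.
\end{theorem}

For isometries, the forms $\ch\si(D)(h)$ are defined as soon as $\si(D)$
is invertible in the maximal $C^*$-crossed product $C(X)\rtimes\Ga$: one
computes \eqref{chodd} in $C(X,\End\La T^*X)\rtimes\Ga$. Then $D$ is
Fredholm, and $\si(D)$ is invertible on $L^2(X)$, which is the
ellipticity condition in \cite{NSS1}. For general groups this weaker
condition is not sufficient for a formula of the above type.

\begin{theorem}\label{thC}
There is a finitely generated torsion-free group $\Ga$ of isometries of
$M=\mathbb S^4\times\mathbb S^1$ with the following property. There are
no linear functionals $L_h$ on continuous forms on $X$ such that
\begin{equation}\label{false}
 \ind D=\sum_C\Bigl[\,\sum_{h\in C}L_h\bigl(\ch\si(D)(h)\bigr)\Bigr],
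\end{equation}
with convergence as in \eqref{mainI}, for all finite sums \eqref{op}
whose symbol is invertible over $C(X)\rtimes\Ga$.
\end{theorem}

\section{Proof of the Index Formulas}

We use no trace asymptotics, and this is why no small denominators have
to be estimated. We write $\ind_CD$ as the value of a cyclic cocycle on
a cycle and show that this value depends only on a homology class of the
fixed point set. We then construct enough cycles on which the value is
given by the Atiyah--Singer theorem for families.

\subsection{Preliminaries}

\subsubsection{Two classical theorems}

Let $H$ be a compact Lie group topologically generated by $g$ and acting
on $M$. Tensor products of Fr\'echet spaces are completed.

\medskip
\noindent\textbf{(H)} (See \cite{BN} and \cite[Proposition
10.3]{Pon}.) Consider the Hochschild complex
$C^\infty(X)^{\otimes(k+1)}$ whose last face map is twisted to
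$f_0\otimes\dots\otimes f_k\mapsto
g^{-1}(f_k)f_0\otimes\dots\otimes f_{k-1}$. The map
\[
  r(f_0\otimes\dots\otimes f_k)=f_0\,df_1\dotsm df_k|_{X^g}
\]
induces an isomorphism of its homology onto $\La(X^g)$.

\medskip
\noindent\textbf{(F)} (See \cite{ASe,ASi} and \cite[Theorem 1.1]{LM}.)
Let $H$ act fiberwise on a bundle with fiber $M$ over a closed oriented
even-dimensional manifold $B$, and let $Y$ be the vertical cosphere
bundle. Let $V$ be a representation of $H$, let $g_V$ be the action of
$g$ on it, and let $v\colon Y\to GL(V)$ be smooth and equivariant.
Define $\ch_gv\in\La(Y^g)$ by \eqref{chodd} with $\tr(\,\cdot\,g_V)$ in
place of $\tr$. Then the index $\ind v\in K_H(B)$ of a family with
symbol $v$ satisfies
\[
  \int_B\ch_g\ind v=\int_{Y^g}\ch_gv\,\Td_g ,
\]
where $\Td_g$ is formed from the vertical tangent bundle. Moreover, by
the localization theorem in $K_H^1$, the classes $\ch_gv$ span
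$H^{odd}(Y^g,\CC)$.

\subsubsection{Noncommutative differential forms}

Let $\Om$ be the algebra of universal differential forms over a unital
algebra, let $b$ be the Hochschild boundary, and set $\kappa=1-bd-db$.
By \cite[\S3]{CQ}, one has $(\kappa^k-1)(\kappa^{k+1}-1)=0$ on $\Om^k$.
The spectral projection $P$ of $\kappa$ for the eigenvalue $1$ commutes
with $b$ and $d$, and $\ker P$ is acyclic for both $b$ and $d$.
Following Ginzburg and Schedler~\cite{GS}, set
\[
 \iota=b(1+\kappa+\dots+\kappa^{k-1})=k\,bP\quad\text{on }\Om^k .
\]
Then $\iota^2=d\iota+\iota d=0$. These facts are formal consequences of
the cyclic identities, so they hold in the normalized complex of any
cyclic vector space. For $\om=a_0\,da_1\dotsm da_k$, write
$\om=\alpha_j\,da_j\,\beta_j$. Then
\begin{equation}\label{iota}
 \iota\om=\sum_{j=1}^k(-1)^{\deg\alpha_j\deg\beta_j}
          [\beta_j\alpha_j,a_j].
\end{equation}
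Equivalently, adjoin a free even variable $\mathsf t$, and let $\delta$
be the odd derivation with $\delta a=0$ and
$\delta(da)=[a,\mathsf t]$. Then $\iota\om$ is determined by
\begin{equation}\label{delta}
 \delta\om\equiv\mathsf t\,\iota\om
 \quad\text{modulo graded commutators}.
\end{equation}

A \emph{cycle} is an element of $\prod_k\Om^k$ annihilated by
$d+\iota$. A \emph{cocycle} is a linear functional that vanishes in
large degrees and on the range of $d+\iota$. For an invertible matrix
$a$ and an idempotent matrix $Q$, set $\theta=a^{-1}da$,
$\bar\theta=da\,a^{-1}$, and
\begin{align*}
 \cyc(a)&=\frac12\sum_{k\ge0}\frac{k!}{(2k+1)!}
          \tr(\theta^{2k+1}+\bar\theta^{2k+1}),\\
 \cyc(Q)&=\tr Q+\sum_{k\ge1}\frac{(-1)^k}{k!}\tr(Q-\tfrac12)(dQ)^{2k}.
\end{align*}
These are cycles. Indeed, $d\theta^{2k-1}=-\theta^{2k}$ and
$d\bar\theta^{2k-1}=\bar\theta^{2k}$, while \eqref{delta} and
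\eqref{iota} give
\begin{gather*}
 \iota\tr\theta^{2k+1}=\iota\tr\bar\theta^{2k+1}
   =(2k+1)\tr(\theta^{2k}-\bar\theta^{2k}),\\
 \iota\tr(Q-\tfrac12)(dQ)^{2k}=k\tr(dQ)^{2k-1}.
\end{gather*}

\begin{lemma}\label{compare}
Let $W$ be the normalized complex of a cyclic vector space, and let
$\cE$ be a nonnegatively graded space with anticommuting differentials
$\pa$ and $d$ of degrees $-1$ and $1$. Let $\chi\colon W\to\cE$ be a map
of degree zero such that $\chi(d+\iota)=\pm(d+\pa)\chi$ and
$\chi\colon(PW,\iota)\to(\cE,\pa)$ is an isomorphism in homology. Let
$k$ be odd, let $\varphi$ be a cocycle vanishing in degrees $>k$, and
let $c$ be an odd cycle. If $\chi c$ is homologous to a cycle with no
components of degree $\le k$, then $\varphi(c)=0$.
\end{lemma}

\begin{proof}
On $\ker P$ we have $\iota=0$, and $d$ is acyclic there. So $c-Pc$ is a
boundary, and we can assume that $c=Pc$. Consider the complex whose
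$l$th term is $\bigoplus_{j\ge0}PW^{l-2j}$, with the truncated
differential $d+\iota$, and the similar complex for $\cE$. Filtering by
$j$, we see that $\chi$ induces an isomorphism of their homology. The
truncation $(\chi c)_{\le k}$ is a boundary. Hence $c$ agrees in degrees
$\le k$ with some $(d+\iota)c'$, and $\varphi(c)=0$.
\end{proof}

\subsection{The localized index as a cocycle}

Fix $g$ and its conjugacy class $C$. Let $A$ be one of the algebras
$\Psi^0$, $\cS=\Psi^0/\Psi^{-n-1}$, and $C^\infty(X)$. The \emph{group
degree} of the form $\om=f_0h_0\,d(f_1h_1)\dotsm d(f_kh_k)$, $f_j\in A$,
is $h=h_0\dotsm h_k$. We define a complex $W(A)$ and a map
$\varepsilon\colon\Om(A_\Ga)\to W(A)$ that vanishes in group degrees
$h\notin C$.

In case (D), $W(A)$ is the part of $\Om(A_\Ga)$ with group degrees in
$C$, the tensor powers of $A$ being completed. The map $\varepsilon$ is
the projection.

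In case (I), $W(A)$ is the normalized complex of the cyclic space
$(A^{\otimes(k+1)})^H$ with the cyclic permutation
$f_0\otimes\dots\otimes f_k\mapsto
g^{-1}(f_k)\otimes f_0\otimes\dots\otimes f_{k-1}$. Formulas
\eqref{iota} and \eqref{delta} remain valid if $g^{-1}$ is applied to
every factor carried from the right end to the left. For $h\in C$, set
\[
 \varepsilon\om=\int z\bigl(f_0\otimes h_0(f_1)\otimes\dots\otimes
        h_0\dotsm h_{k-1}(f_k)\bigr)\,dz ,
\]
where we integrate over the coset $\{z\in G:zhz^{-1}=g\}$ with its
invariant probability measure. This map commutes with the faces, the
degeneracies, and the cyclic permutation (replace $z$ by $zh_k^{-1}$).
It extends to absolutely convergent series, because $G$ acts
equicontinuously on~$A$.

In both cases $\varepsilon$ commutes with $d$ and $\iota$. On the
elements of $W^0(\Psi^0)$ of order $\le-n-1$, consider the functional
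$\ell=\Tr_C$ in case (D) and $\ell(K)=\Tr KT_g$ in case (I). Then
$\ell\varepsilon=\Tr_C$. Extend $\ell$ continuously to $W^0(\Psi^0)$ and
set
\[
   \varphi=-\ell\circ\iota\quad\text{on }W^1(\Psi^0).
\]
This functional vanishes on tensors of total order $\le-n-1$. Hence it
descends to a cocycle on $W(\cS)$, a version of the Radul cocycle. The
class of $D$ over $\cS_\Ga$ is invertible, and
\begin{equation}\label{radul}
 \varphi(\varepsilon\cyc(D))=-\Tr_C[R,D]=\ind_CD .
\end{equation}

The next lemma is an instance of Goodwillie's theorem~\cite{Goo}.

\begin{lemma}\label{good}
There is a cocycle $\varphi'$ on $W=W(C^\infty(X))$ such that
$\varphi(c)=\varphi'(\si c)$ for every cycle $c$ in $W(\cS)$. In
particular, $\ind_CD=\varphi'(\varepsilon\cyc(\si(D)))$.
\end{lemma}

\begin{proof}
Let $F^w\subset W(\cS)$ be the subcomplex of tensors of total order
$\le-w$. This filtration splits linearly, its associated graded complex
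is $W(\operatorname{gr}\cS)$, and $W(\cS)/F^1=W$. Let $\xi$ be the
derivation of $\operatorname{gr}\cS$ that multiplies symbols of order
$-j$ by $j$. It commutes with the group action. Let $i_\xi$ be the odd
derivation of forms with $i_\xi a=0$ and $i_\xi(da)=\xi a$. It
anticommutes with $\delta$ and hence with $\iota$. Therefore,
\[
 (d+\iota)i_\xi+i_\xi(d+\iota)=w\quad\text{on }F^w/F^{w+1}.
\]
Suppose that a cocycle $\phi$ vanishes on $F^{w+1}$, where $w\ge1$.
Extend the functional $\phi i_\xi/w$ from $F^w/F^{w+1}$ to
$W(\cS)/F^{w+1}$ by means of the splitting, and subtract its coboundary
from $\phi$. The new cocycle vanishes on $F^w$ and has the same values
on cycles. Since $\varphi$ vanishes on $F^{n+1}$, we obtain $\varphi'$
after $n$ steps.
\end{proof}

\subsection{Groups of isometries}

\subsubsection{Contribution of a conjugacy class}

The map $r\colon W\to\La(X^g)$ satisfies $rb=0$ and $rd=dr$. Since $H$
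is compact and acts trivially on $X^g$, it follows from (H) that $r$ is
an isomorphism in $b$-homology. Thus Lemma~\ref{compare} applies to $r$,
with $\pa=0$. Let $\sN$ multiply forms of degree $2j+1$ by
$(2\pi i)^{-j-1}$. We claim that
\begin{equation}\label{isocycle}
   \varphi'(c)=\int_{X^g}\sN(rc)\,\Td_g
\end{equation}
for every odd cycle $c$ in $W$.

Let $v\colon X\to GL(V)$ be $H$-equivariant, and let $U$ be an
$H$-invariant operator with symbol $v$. The formula
$u_0\otimes\dots\otimes u_k\mapsto\tr(u_0\otimes\dots\otimes u_kg_V)$
defines a map of cyclic spaces and hence a chain map
$\Om((\cS\otimes\End V)^H)\to W(\cS)$. Let $c_v$ be the image of
$\cyc(U)$. As in \eqref{radul}, $\varphi(c_v)$ is the value at $g$ of
the equivariant index of $U$. Also, $\sN r\si c_v=\ch_gv$. By (F) with
$B$ a point, \eqref{isocycle} holds for $\si c_v$. By the last assertion
in (F), we can subtract a linear combination of these cycles from any
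$c$ so as to make $rc$ exact. Then both sides of \eqref{isocycle}
vanish, the left-hand side by Lemma~\ref{compare}. This proves the
claim.

Apply \eqref{isocycle} to $c=\varepsilon\cyc(\si(D))$. An isometry $z$
with $zhz^{-1}=g$ maps $X^h$ onto $X^g$ and preserves the orientations
and the Todd forms. Consequently,
$\om\mapsto\sum_{h\in C}\int_{X^h}\om(h)\Td_h$ is an absolutely
convergent graded trace on $\La(X)_\Ga$. It takes equal values on
$\tr\theta^{2k+1}$ and $\tr\bar\theta^{2k+1}$. Hence the inner series in
\eqref{mainI} converges to $\ind_CD$, and \eqref{mainI} follows from
\eqref{sum}.

\subsubsection{Elements of infinite order}

The following lemma is in the spirit of the Helson--Cohen theorem on
idempotent measures.

\begin{lemma}\label{integral}
Let $g_j\in G$ and $\sum|c_j|<\infty$. Suppose that
$\sum c_j\tr\pi(g_j)$ is an integer for every finite-dimensional
representation $\pi$ of $G$. Then the sum of the $c_j$ over the elements
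$g_j$ of infinite order is zero.
\end{lemma}

\begin{proof}
Let $\mathbf g=(g_j)\in G^{\mathbb N}$. The closure $\mathcal G$ of the
set of positive powers of $\mathbf g$ is a compact abelian group. Let
$\mathcal G_0$ be its identity component. The function
$x\mapsto\sum c_j\tr\pi(x_j)$ is continuous on $\mathcal G$. It takes
integer values at the points $\mathbf g^k$, because
$h\mapsto\tr\pi(h^k)$ is a virtual character (an Adams operation). Hence
it is constant on $\mathbf g\mathcal G_0$.

We average over this coset. Since characters span a dense subspace of
the continuous class functions, we obtain the equality
\[
   \sum c_j\delta_{g_j}=\sum c_j\nu_j
\]
of measures on the space of conjugacy classes of $G$. Here $\nu_j$ is
the image of the Haar measure on $g_jG_j$, and $G_j$ is the identity
component of the closed subgroup generated by $g_j$. If $g_j$ has finite
order, then $\nu_j=\delta_{g_j}$. Otherwise $G_j$ is a torus of positive
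dimension. Diagonalizing in a faithful representation, we see that a
conjugacy class meets $g_jG_j$ in a finite set, so $\nu_j$ has no atoms.
It remains to compare the total masses of the atomic parts of the two
sides.
\end{proof}

For a representation $\pi$ of $G$, the map
\begin{equation}\label{twist}
  D=\sum D_hh\longmapsto D_\pi=\sum(D_h\otimes\pi(h))h
\end{equation}
is a homomorphism. Hence $D_\pi$ is elliptic, and
$\ind D_\pi=\sum_C\tr\pi(C)\ind_CD$. This number is an integer, so by
Lemma~\ref{integral} the classes of elements of infinite order can be
omitted from \eqref{mainI}.

If $\Ga$ is finitely generated, then it has a torsion-free subgroup of
finite index by Selberg's lemma. The finite orders of its elements are
therefore bounded, and the elements of finite order lie in finitely many
conjugacy classes of $G$. Hence the $h$th term in \eqref{mainT} is at
most a constant times $\sup|\ch\si(D)(h)|$, and these numbers are
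summable. This proves Theorem~\ref{thI}.

\subsection{Groups of diffeomorphisms}

We now consider case (D), with $g$ of finite order.

\subsubsection{Passage to the fixed point set}

Let $\pa$ be the odd derivation of $\sE$ and of $\sE_g$ that takes each
generator to $1$. Then $(\sE_g/\CC,\pa)$ is the chain complex of
$\Delta_g$. Thus $\cE_g$ has the anticommuting differentials $\pa$ and
$d$. We assign the degree $p+q$ to $\sE_g^{p+1}\otimes\La^q(X^g)$.

Since $e^2=0$, we have $\nabla^2=0$. So there is a homomorphism
$\varrho$ from forms over $C^\infty(X)_\Ga$ to $\mathcal B$ with
$\varrho(a)=a$ and $\varrho d=\nabla\varrho$. Define
$\chi\colon W\to\cE_g$ by
\[
   \chi\om=\sum_{p\ge0}p!\,\tau_g\bigl(e[\varrho\om]_p\bigr).
\]
This is a variant of the transpose of Connes' map $\Phi$
\cite[III.2.$\delta$]{Con}, and the homology computed in the next lemma
is known from \cite{BN}. Let $\sN$ multiply the terms with $q-p=2j+1$ by
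$(2\pi i)^{-j-1}$. Then
\begin{equation}\label{Chchi}
   \Ch_ga=\sN\chi\varepsilon\cyc(a).
\end{equation}

\begin{lemma}\label{chi}
One has $\chi d=-d\chi$ and $\chi\iota=-\pa\chi$, and
$\chi\colon(PW,\iota)\to(\cE_g,\pa)$ is an isomorphism in homology.
\end{lemma}

\begin{proof}
If $zh'hz^{-1}=g$, then $zh'=gzh^{-1}$, and so
\begin{equation}\label{trace}
 z\bigl(\om\,h'(\eta)\bigr)|_g
 =(-1)^{\deg\om\deg\eta}\,zh^{-1}\bigl(\eta\,h(\om)\bigr)|_g
\end{equation}
for $\om,\eta\in\sE\otimes\La(X)$. Thus $\tau_g$ is a graded trace.
Since $e^2=0$, we obtain $\tau_g(e[e,\,\cdot\,])=0$, which gives
$\chi d=-d\chi$. Next, \eqref{iota} gives
\[
 \tau_g(e\,\varrho\iota\om)
  =-\sum_j\tau_g\bigl(\varrho(\alpha_j)[e,a_j]\varrho(\beta_j)\bigr)
  =-\sum_pp\,\tau_g[\varrho\om]_p .
\]
On the other hand, $\pa\nabla a=0$, so
$\pa(e[\varrho\om]_p)=[\varrho\om]_p$. Hence $\chi\iota=-\pa\chi$.

To compute the homology, we lift $\chi$ to a map of $Z/H$-modules.
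Consider the cyclic space spanned by the tensors
$f_0h_0\otimes\dots\otimes f_kh_k$ marked by a coset $Hz$ with
$zh_0\dotsm h_kz^{-1}=g$. Carrying the last factor to the front changes
the mark to $Hzh_k^{-1}$. Let $\widetilde W$ be its normalized complex.
The group $Z/H$ acts freely on the marks, and the space of coinvariants
is $W$. Using the mark as the element $z$ in the definition of $\tau_g$,
we obtain an equivariant lift
\[
 \widetilde\chi\colon\widetilde W\to(\sE_g/\CC)\otimes\La(X^g)
\]
of $\chi$. The computations above use only \eqref{trace}, so they apply
to $\widetilde\chi$ as well.

Set $y_j=zh_0\dotsm h_j$, $f_0'=z(f_0)$, and $f_j'=y_{j-1}(f_j)$ for
$j\ge1$. In these variables our cyclic space is the space of
$H$-coinvariants of
$\CC[\Ga^{k+1}]\otimes C^\infty(X)^{\otimes(k+1)}$. The $j$th face map
deletes $y_j$ and acts on the $f'_i$ as in (H). The simplicial set
$\Ga^{\bullet+1}$ is contractible and $H$ is finite. By the
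Eilenberg--Zilber theorem and (H), the map
$r(f_0'\otimes\dots\otimes f_k')$ therefore identifies the $b$-homology
of $\widetilde W$ with $\La(X^g)$. The same is then true of the
$\iota$-homology of $P\widetilde W$.

This map is the composition of $\widetilde\chi$ with the augmentation of
the chain complex of the contractible space $\Delta_g$. Hence
$\widetilde\chi|_{P\widetilde W}$ is an isomorphism in homology. Its
source and target are nonnegatively graded complexes of projective
$\CC[Z/H]$-modules. So it is a homotopy equivalence, and it remains one
after passing to coinvariants.
\end{proof}

The group $Z$ acts on $\Delta_g$ with finite stabilizers of simplices
and preserves the orientation of $X^g$. By the simplicial de Rham
theorem~\cite{Dup}, invariant forms on $\Delta_g\times X^g$ compute the
cohomology of the Borel construction $\mathcal X=EZ\times_ZX^g$. By
Poincar\'e duality on $X^g$, the complex $(\cE_g,\pa+d)$ computes
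$H_*(\mathcal X,\CC)$, where $\sE_g^{p+1}\otimes\La^q(X^g)$ has
\emph{dimension} $p+\dim X^g-q$. The pairing \eqref{pair} descends to
homology and cohomology by Stokes' theorem and identifies
$H^j(\mathcal X)$ with the dual of $H_j(\mathcal X)$ for even $j$.

\subsubsection{Cycles defined by flat bundles}

Let $B$ be a closed oriented manifold of dimension $2m>0$, and let
$\widetilde B\to B$ be a principal $Z$-covering. The group $H$ acts
fiberwise on $\widetilde B\times_ZM$ through the second factor. The
vertical cosphere bundle is $Y=\widetilde B\times_ZX$. Take a real
function $\psi\in C_c^\infty(\widetilde B)$ with
$\sum_{z\in Z}z(\psi)^2=1$, and define an equivariant map
\[
   f\colon\widetilde B\to\Delta_g,\qquad
   f=\sum_{z\in Z}z(\psi)^2\,[Hz].
\]
If $\sT$ is a closed invariant form on $\Delta_g\times X^g$, then
$f^*\sT$ descends to $Y^g$. It represents the pullback of the class of
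$\sT$ under the classifying map $Y^g\to\mathcal X$. In particular,
$f^*\Td_g$ is a Todd form of the kind occurring in (F).

\begin{lemma}\label{test}
For each smooth $H$-equivariant map $v\colon Y\to GL(V)$, there is an
odd cycle $c$ in $W$ such that
\[
 \varphi'(c)=\int_B\ch_g\ind v,\qquad
 \langle\sN\chi c,\sT\rangle=\int_{Y^g}\ch_gv\,f^*\sT
\]
for every closed invariant even form $\sT$ of bounded degree.
\end{lemma}

\begin{proof}
1. \emph{An idempotent.} Take $H$-invariant families $U$ and $R$ over
$B$ with symbols $v$ and $v^{-1}$ that are inverse to each other modulo
smoothing operators. We regard them as $Z$-invariant functions on
$\widetilde B$. For $s\in[0,1]$, set
\begin{equation}\label{Phi}
\begin{gathered}
 \Phi_s=\begin{pmatrix}1&sU\\0&1\end{pmatrix}
        \begin{pmatrix}1&0\\-sR&1\end{pmatrix}
        \begin{pmatrix}1&sU\\0&1\end{pmatrix}
        \begin{pmatrix}\cos\frac{\pi s}2&-\sin\frac{\pi s}2\\
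                       \sin\frac{\pi s}2&\cos\frac{\pi s}2\end{pmatrix},\\
 \Pi_s=\Phi_s\diag(1,0)\Phi_s^{-1}.
\end{gathered}
\end{equation}
We reparametrize this path so that it is constant near the endpoints.
Since $\Phi_1-\diag(U,R)$ is smoothing, so is $\Pi_1-\Pi_0$. The
difference $[\Pi_1]-[\Pi_0]$ is the standard representative of
$\ind v$.

The group $Z'=Z\times H$ acts on $L=\widetilde B\times[0,1]$ through the
first factor and on $M$ through the homomorphism $\mu(z,h)=zh$. Consider
the idempotents
\[
  \mathsf p=\sum_{z\in Z}\psi\,z(\psi)\,(z,1),\qquad
  \mathsf q=\frac1{|H|}\sum_{h\in H}h_V\,(1,h),
\]
the first of which is Mishchenko's. They commute with each other and
with $\Pi$. Thus $Q=\Pi\mathsf{pq}$ is an idempotent matrix over
$\mathcal F=C_c^\infty(L,\Psi^0)_{Z'}$.

For the moment, let $d$ be the exterior differential on $\widetilde B$,
or on $L\times X$ if we pass to symbols. Since $\sum z(\psi\,d\psi)=0$
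and $d\psi\wedge d\psi=0$, we have
$\mathsf p\,d\mathsf p\,d\mathsf p=0$. Together with
$\Pi\,d\Pi\,\Pi=0$, this gives
$Q(dQ)^{2k}=\Pi(d\Pi)^{2k}\mathsf{pq}$. Hence the coefficient of $(1,g)$
in $\tr Q(dQ)^{2k}$ is
\begin{equation}\label{coef}
   |H|^{-1}\psi^2\tr\bigl(\Pi(d\Pi)^{2k}g_V\bigr).
\end{equation}
For $k>0$, the form $(dQ)^{2k}$ is the differential of a compactly
supported form. It does not contribute to the integrals below.

2. \emph{Integration over $L$.} Consider differential forms on $L$ with
values in $\Om(\Psi^0_{Z'})$, with the product
\[
 (\alpha\otimes\om)(\beta\otimes\eta)
  =(-1)^{\deg\om\deg\beta}\alpha\wedge h(\beta)\otimes\om\eta ,
\]
where $h$ is the group degree of $\om$. This algebra contains
$\mathcal F$ with a unit adjoined. The inclusion extends to a
homomorphism from $\Om\mathcal F$ that takes $d$ to $d_L+d$ and commutes
with $\delta$. We define $J\colon\Om\mathcal F\to W(\Psi^0)$ by applying
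this homomorphism, keeping the terms of group degree $(1,g)$,
integrating over $L$, and applying~$\mu$.

The element $(1,g)$ is central and acts trivially on $L$, and the
integral is $Z'$-invariant. So the last three operations together take
graded commutators to graded commutators. Since $\dim L$ is odd,
\eqref{delta} and Stokes' theorem give
\[
   J(d+\iota)=-(d+\iota)J+J_1-J_0 ,
\]
where $J_s$ is defined like $J$ with $\widetilde B\times\{s\}$ in place
of $L$. Thus $\hat c=J\cyc(Q)$ satisfies
$(d+\iota)\hat c=(J_1-J_0)\cyc(Q)$. The right-hand side vanishes in
$W(\cS)$, so $\hat c$ defines a cycle there. Let $c_0=\si\hat c$ be its
image in $W$.

3. \emph{The value of $\varphi'$.} By Lemma~\ref{good}, \eqref{coef},
and $d\Pi_0=0$, we have
\[
 \varphi'(c_0)=-\ell\bigl((J_1-J_0)\cyc(Q)\bigr)
  =-\frac{(-1)^m}{m!\,|H|}\int_B
    \Tr\bigl(\Pi_1(d\Pi_1)^{2m}g_VT_g\bigr).
\]
The integral is the value on $[\Pi_1]-[\Pi_0]$ of the cyclic cocycle
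$\int_B\Tr(x_0\,dx_1\dotsm dx_{2m}\,g_VT_g)$ on $H$-invariant families
of smoothing operators. It depends only on the class in $K$-theory. So
it can be computed with idempotents of finite rank, for which it is the
Chern--Weil integral. We obtain
\[
  \varphi'(c_0)=\gamma\int_B\ch_g\ind v,\qquad
  \gamma=-(2\pi i)^m/|H| .
\]

4. \emph{The pairing with $\sT$.} The symbol $\si(Q)$ is an idempotent
over $C_c^\infty(L'\times X)_{Z'}$, where
$L'=\widetilde B\times\mathbb S^1$. For this algebra, define $\chi'$ by
the same formula as $\chi$. Here $Z'$ acts on $\sE$ through $\mu$, and
$\tau_g$ is replaced by the restriction of the coefficient of $(1,g)$.
The values of $\chi'$ are $Z$-coinvariants of
$(\sE_g/\CC)\otimes\La_c(L'\times X^g)$. By the first part of the proof
of Lemma~\ref{chi}, $\zeta=\chi'\cyc(\si(Q))$ is a cycle.

We pair $\zeta$ with forms on $\Delta_g\times L'\times X^g$ as in
\eqref{pair}. Then $\langle\chi c_0,\sT\rangle=\langle\zeta,\sT\rangle$.
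Indeed, the two expressions contain the same integrals. The sign
$(-1)^p$ from moving a form of top degree on $L'$ past $p$ generators of
$\sE$ cancels the sign from interchanging $L'$ with a $p$-simplex.

The projection $\Delta_g\times L'\to\Delta_g$ is equivariantly homotopic
to $f$ by the linear homotopy. Hence $\sT-f^*\sT$ is the differential of
an invariant form, and
$\langle\zeta,\sT\rangle=\langle\zeta,f^*\sT\rangle$. The form $f^*\sT$
contains no $dt_j$, so only the terms with $p=0$ contribute. In these
terms $\nabla$ is replaced by $d$, and \eqref{coef} applies. A term of
$\chi c_0$ with $q-p=2j+1$ corresponds to the form \eqref{coef} with
$k=j+m+1$. Therefore,
\[
 \langle\sN\chi c_0,\sT\rangle=\frac{(2\pi i)^m}{|H|}
   \int_{\mathbb S^1\times Y^g}\ch_g\si(\Pi)\,f^*\sT .
\]
In the trivialization given by $\si(\Phi_s)$, the connection in the
range of $\si(\Pi_s)$ is $d$ for $s=0$ and $d+\theta$ for $s=1$, where
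$\theta=v^{-1}dv$. Hence the integral of $\ch_g\si(\Pi)$ over
$\mathbb S^1$ is cohomologous to
\[
 \int_{[0,1]}\tr\Bigl(g_V\exp\frac{-ds\,\theta-(s^2-s)\theta^2}{2\pi i}
 \Bigr)=-\ch_gv .
\]
Thus $\langle\sN\chi c_0,\sT\rangle=\gamma\int_{Y^g}\ch_gv\,f^*\sT$, and
$c=c_0/\gamma$ is the required cycle.
\end{proof}

\begin{lemma}\label{span}
For each $j_0$, the components of dimension $\le j_0$ of the cycles
$\sN\chi c$, with $c$ as in Lemma~\textup{\ref{test}}, span
$\bigoplus_{2j\le j_0}H_{2j}(\mathcal X,\CC)$.
\end{lemma}

\begin{proof}
Otherwise, some nonzero even cohomology class $\sT$ of degree $\le j_0$
annihilates all these cycles. By Lemma~\ref{test}, the last assertion in
(F), and Poincar\'e duality, its pullback to $Y^g$ vanishes for every
covering $\widetilde B\to B$.

However, $\sT$ is nonzero on some cycle of $\mathcal X$, and this cycle
lies over a finite polyhedron $\Sigma\subset BZ$. Let $B$ be the double
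of a smooth regular neighborhood of $\Sigma$ in a Euclidean space of
even dimension. Then $B$ retracts onto $\Sigma$. For the covering
induced by this retraction, the pullback of $\sT$ to $Y^g$ is nonzero, a
contradiction.
\end{proof}

\subsection{End of proof of Theorem~\ref{thD}}

(a) By Lemma~\ref{good} and \eqref{Chchi}, it suffices to prove that
\begin{equation}\label{final}
   \varphi'(c)=\langle\sN\chi c,\Td_g\rangle
\end{equation}
for every odd cycle $c$ in $W$. For the cycles of Lemma~\ref{test}, this
is (F). Let $\varphi'$ vanish in degrees $>k$, with $k$ odd, and set
$j_0=k+2n$. By Lemma~\ref{span}, after subtracting a linear combination
of these cycles we can assume that $\chi c$ is homologous to a cycle all
of whose components have dimension $>j_0$. Then the right-hand side of
\eqref{final} vanishes, because $\deg\Td_g\le2n$. These components have
degree $p+q>k$, so the left-hand side vanishes by Lemmas~\ref{compare}
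and~\ref{chi}.

(b) Define $\Pi_s$ by \eqref{Phi} with $U=D$ and with $R$ an inverse of
$D$ modulo $\Psi_\Ga^{-n-1}$. The diagonal entries of $\Pi_1-\Pi_0$ are
$-(1-DR)^2$ and $(1-RD)^2$. Since $2R-RDR$ is another such inverse, we
have $\Tr_C(\Pi_1-\Pi_0)=\ind_CD$ for every class $C$.

Let $\mathcal L^1$ be the algebra of trace class operators, with the
trivial action of $\Ga$. The map $\sum K_hh\mapsto\sum(K_hT_h)h$ is a
homomorphism $\Psi_\Ga^{-n-1}\to\ell^1(\Ga,\mathcal L^1)$. The latter
Banach algebra is the closure of the increasing union of the matrix
algebras over $\ell^1(\Ga)$. Hence $[\Pi_1]-[\Pi_0]$ defines an element
$[q]-[q']\in K_0(\ell^1(\Ga))$, and
\[
   \ind_CD=\sum_{h\in C}\bigl(\tr q(h)-\tr q'(h)\bigr).
\]
By the $\ell^1$-Bass property, this is zero if $C$ consists of elements
of infinite order. Since $[D,R]$ is a finite sum, only finitely many
$\ind_CD$ are nonzero. Now \eqref{mainD} follows from \eqref{sum} and
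(a). \qed

\section{Proof of Theorem~\ref{thC}}

We use a Kazhdan projection, as in the counterexamples to the
Baum--Connes conjecture in \cite{HLS}. Let $G=SO(5)$ act on the first
factor of $M=\mathbb S^4\times\mathbb S^1$. By \cite{Mar}, $G$ contains
a dense finitely generated subgroup $\Ga$ with property (T). Passing to
a subgroup of finite index, we can assume that $\Ga$ is torsion-free.

Take the product in $K_G(T^*M)$ of the symbol of the Euler operator on
$\mathbb S^4$ and a symbol of index one on $\mathbb S^1$. Its index is
twice the trivial representation. Its restriction to the zero section
vanishes, because that of the second factor does. Hence it comes from
$K^1_G(X)$. So there is a $G$-invariant elliptic operator $U$ of order
zero on $L^2(M,V)$, for some unitary representation $V$, whose
equivariant index is $2\in R(G)$.

Let $p\in C^*(\Ga)$ be the Kazhdan projection. In every unitary
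representation, it acts as the projection onto the invariant vectors.
Let $x\mapsto\tilde x$ be the homomorphism from $C^*(\Ga)$ to matrices
over $C(X)\rtimes\Ga$ given by $\tilde h=h_Vh$. Its range commutes with
$v=\si(U)$. Therefore, $1+(v-1)\tilde p$ has the inverse
$1+(v^{-1}-1)\tilde p$. Take $x\in\CC[\Ga]$ so close to $p$ that
$1+(v-1)\tilde x_s$ is invertible for all $x_s=(1-s)x+sp$,
$s\in[0,1]$. Set
\[
   D=1+(U-1)\tilde x .
\]
For each unitary representation $\pi$ of $G$, the operator $D_\pi$ in
\eqref{twist} is a finite sum whose symbol is invertible over
$C(X)\rtimes\Ga$.

The path $x_s$ gives a homotopy of Fredholm operators on
$L^2(M,V\otimes\pi)$. Since $\Ga$ is dense in $G$, it joins $D_\pi$ to
the operator that is equal to $U\otimes1$ on the $G$-invariant vectors
and to the identity on their orthogonal complement. Hence
\[
   \ind D_\pi=2\int_G\tr\pi(z)\,dz .
\]
On the other hand, $\ch\si(D_\pi)(h)=\tr\pi(h)\,\ch\si(D)(h)$. Suppose
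that \eqref{false} holds, and let $c_C$ be the value of its inner series
for $D$. Then $\sum|c_C|<\infty$, and
\[
   \sum_Cc_C\tr\pi(C)=2\int_G\tr\pi(z)\,dz\qquad\text{for all }\pi .
\]
Thus the image of the Haar measure on the space of conjugacy classes of
$G$ is purely atomic. This is impossible, because every conjugacy class
of $SO(5)$ has measure zero. \qed

\end{document}
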